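\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathcal}
\newcommand{\E}{\mathbb E}
\renewcommand{\phi}{\varphi}

\title{Tight bounds for monochromatic cycle partitions\\ of graphs with high minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Letzter and Pokrovskiy asked how many monochromatic cycles are needed to partition a large $n$-vertex $r$-edge-coloured graph of minimum degree at least $(1-\delta)n$. Di Braccio and Patel found the answer to within a factor of $\log r$. We show that, for all $r\ge2$ and $\delta\in(0,1/2)$, it is
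\[
\Theta\left(r\log r+\frac{r^2}{\log(r/\delta)}\log\Big(2+\frac{r}{\log(1/\delta)}\Big)\right),
\]
with absolute implied constants. For covers by monochromatic trees, the same formula holds with $r$ in place of $r\log r$. In particular, both quantities still have order $r^2$ when $\delta$ is polynomially small in $r$. Our bounds refute two conjectures of Di Braccio and Patel and close a gap in a Helly-type theorem of Buci\'c, Kor\'andi and Sudakov.
\end{abstract}

\section{Introduction}

A basic question in Ramsey theory is how efficiently the vertices of an edge-coloured graph can be split into monochromatic pieces. For cycles,\footnote{As usual, the empty set, single vertices and single edges count as cycles.} Bessy and Thomass\'e \cite{BT} confirmed Lehel's conjecture that two suffice in any $2$-edge-coloured complete graph. With $r$ colours, Erd\H os, Gy\'arf\'as and Pyber \cite{EGP} showed that $O(r^2\log r)$ cycles suffice, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} reduced this to $O(r\log r)$ for large complete graphs. The conjecture from \cite{EGP} that $r$ cycles are enough was refuted by Pokrovskiy \cite{Pok14}. Recently Li and Wang \cite{LW} showed that $(1-o(1))r\log\log r$ cycles can be necessary, and that $\Omega(r\log r)$ can be necessary in balanced complete bipartite graphs.

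We study host graphs of large minimum degree. For an edge-coloured graph $G$, let $cp(G)$ be the least number of monochromatic cycles that partition $V(G)$, and let $tc(G)\le cp(G)$ be the least number of monochromatic trees, not necessarily disjoint, that cover $V(G)$. Following \cite{DP}, put
\[
cp_r(\delta):=\limsup_{n\to\infty}\max_G cp(G),\qquad tc_r(\delta):=\limsup_{n\to\infty}\max_G tc(G),
\]
where $G$ ranges over the $n$-vertex $r$-edge-coloured graphs of minimum degree at least $(1-\delta)n$. The following problem goes back to Letzter \cite{Let} and Pokrovskiy \cite{Pok23}.

\begin{problem}\label{prob}
How does $cp_r(\delta)$ depend on $r\ge 2$ and $\delta\in(0,1/2)$?
\end{problem}

Kor\'andi, Lang, Letzter and Pokrovskiy \cite{KLLP} proved that $cp_r(\delta)=O(r^2)$ in this range, which is the right order when $\delta$ is a constant. Writing $L:=\log(1/\delta)$, Di Braccio and Patel \cite{DP} proved that
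\begin{equation}\label{eq:DP}
\Omega\big(r\lceil r/L\rceil\big)\le tc_r(\delta)\le cp_r(\delta)\le O\big(r\log r\,\lceil r/L\rceil\big),
\end{equation}
and conjectured that the lower bound is the true order of both $cp_r(\delta)$ and $tc_r(\delta)$. We settle Problem~\ref{prob} up to an absolute constant factor. Define
\[
f(r,\delta):=\frac{r^2}{\log(r/\delta)}\log\Big(2+\frac{r}{\log(1/\delta)}\Big).
\]

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $r\ge2$ and $\delta\in(0,1/2)$,
\[
c\big(r\log r+f(r,\delta)\big)\le cp_r(\delta)\le C\big(r\log r+f(r,\delta)\big).
\]
\end{thm}

Thus, for large $r$, there are three regimes:
\[
cp_r(\delta)=\begin{cases}
\Theta(r^2)&\text{if }L\le\log r,\\
\Theta\big(\frac{r^2}{L}\log\frac rL\big)&\text{if }\log r\le L\le r\log\log r/\log r,\\
\Theta(r\log r)&\text{if }L\ge r\log\log r/\log r.
\end{cases}
\]
Neither side of \eqref{eq:DP} is tight throughout. For example, at $L=r/\log r$ the two sides have orders $r\log r$ and $r\log^2r$, and the truth is $r\log r\log\log r$. The theorem also locates the point at which the bound of \cite{KLLP} can be improved: as $r\to\infty$, we have $cp_r(\delta)=o(r^2)$ if and only if $\delta=r^{-\omega(1)}$.

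The term $f(r,\delta)$ is already forced by tree covers.

\begin{thm}\label{thm:tree}
There are absolute constants $c,C>0$ such that, for all $r\ge2$ and $\delta\in(0,1/2)$,
\[
c\big(r+f(r,\delta)\big)\le tc_r(\delta)\le C\big(r+f(r,\delta)\big).
\]
\end{thm}

Here the upper bound follows from \cite{BKS,DP,KLLP}, and the lower bound is new. It shows that both conjectures of \cite{DP} fail whenever $L\to\infty$ and $L=o(r)$. (For very small $\delta$, the conjecture on cycles is also refuted by \cite{LW}.)

\subsection{Proof overview and organization}

The main work is the lower bound in Theorem~\ref{thm:tree}, and its hardest case is $\delta=r^{-\Theta(1)}$. As in \cite{BKS,DP}, this is a question about hypergraphs. Roughly speaking, we need $r^2$ subsets of a finite set, with each point in $O(r)$ of them, such that after deleting any small constant proportion of the subsets, $O(r)$ of the survivors still cover all but an $r^{-c}$-fraction of the points. Random choices leave a constant fraction uncovered, so these covers must be unusually efficient.

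In Section~\ref{sec:robust} we build such systems by repeatedly enlarging the ground set while keeping the \emph{number} of uncovered points almost unchanged. Each step pulls the previous system back along many different maps. For most of these maps, Gaussian concentration provides a surviving set which covers the preimages of any $K$ given points, except for at most $K$ points. The few places where this fails are repaired using lossless expanders. Section~\ref{sec:tree} turns the system into a coloured graph and proves Theorem~\ref{thm:tree}.

The upper bound in Theorem~\ref{thm:main} follows the absorbing scheme of \cite{EGP,GRSS,DP}. The improvement comes from the absorption lemma in Section~\ref{sec:abs}. The corresponding argument in \cite{DP} leaves $r^{O(r)}$ vertices to be covered greedily. Ours leaves $\delta^{-O(1)}$, and these cost only $O(r)$ cycles. Section~\ref{sec:complete} supplies the term $r\log r$ in the lower bound by extending the random injection construction of Li and Wang \cite{LW}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and end with an application in Section~\ref{sec:conc}.

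\section{Preliminaries}

\subsection{Notation}

Logarithms are natural unless a base is shown, and $O,\Omega,\Theta$ hide absolute constants. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. A \emph{list} may contain repetitions, and proportions of a list are counted with multiplicity. The transversal number $\tau(\ca H)$ of a hypergraph $\ca H$ is the least number of vertices meeting every edge.

\subsection{Probability}

We use Hoeffding's inequality: an average of $s$ independent variables, each taking values in an interval of length $1$, exceeds its mean by more than $t$ with probability at most $e^{-2st^2}$. A standard normal variable exceeds $t\ge0$ with probability between $\frac13e^{-(t+1)^2/2}$ and $e^{-t^2/2}$. We write $\gamma$ for the standard Gaussian measure on a Euclidean space.

\begin{thm}[Gaussian concentration, see \cite{Led}]\label{thm:gauss}
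If $U$ is a Borel set with $\gamma(U)\ge1/2$, then $\gamma\{u:\operatorname{dist}(u,U)\ge t\}\le e^{-t^2/2}$ for all $t>0$.
\end{thm}

\subsection{Transversals and cycles}

\begin{thm}[Bollob\'as \cite{Bol}]\label{thm:bol}
If $\ca H$ is $r$-uniform, $\tau(\ca H)=t+1$, and deleting any edge decreases $\tau(\ca H)$, then $\ca H$ has at most $\binom{r+t}{r}$ edges.
\end{thm}

\begin{thm}[Erd\H os--Gallai \cite{EG}]\label{thm:EG}
A graph with $n$ vertices and $m\ge n$ edges has a cycle of length at least $2m/(n-1)$.
\end{thm}

\begin{thm}[\cite{KLLP}]\label{thm:KLLP}
Let $r\ge2$ and $1/n\ll1/r$. If an $n$-vertex $r$-edge-coloured graph $G$ has minimum degree at least $n/2+1200r\log n$, then $cp(G)\le10^7r^2$.
\end{thm}

An $n$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$.

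\begin{thm}[K\"uhn--Osthus--Treglown \cite{KOT}]\label{thm:KOT}
Let $1/n\ll\nu\le\tau\ll\eta<1$. Every $n$-vertex robust $(\nu,\tau)$-outexpander in which all in-degrees and out-degrees are at least $\eta n$ has a directed Hamilton cycle.
\end{thm}

\section{Robust set systems}\label{sec:robust}

\begin{defn}
A \emph{system} on a finite set $Y$ is a finite list $\ca F$ of subsets of $Y$ with weights $w(F)\ge0$. Its \emph{load} is $\max_{y}\sum_{F\ni y}w(F)$, and its \emph{degree} is the largest number of members containing one point. It is \emph{$(M,a,z)$-robust} if, for every $\ca T\subseteq\ca F$ of total weight at most $M$, there are at most $a$ members of $\ca F\setminus\ca T$ that cover all but at most $z$ points of $Y$.
\end{defn}

The \emph{pullback} of $\ca F$ along a map $\phi:Y'\to Y$ consists of the sets $\phi^{-1}(F)$, with the same weights. Pulling back increases neither the load nor the degree. The goal of this section is the following.

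\begin{proposition}\label{prop:core}
There is a constant $C\ge1$ such that, whenever $\ell\le M$ are sufficiently large powers of two, a set of size $2^\ell M$ carries an $(M,CM,CM)$-robust system of load at most $1$ and degree at most $e^{C\ell}$.
\end{proposition}

Throughout the section, $\ell$ is larger than a suitable absolute constant.

\subsection{A Gaussian construction}

It matters in the next lemma that $K$ fibres give rise to at most $K$ uncovered points. Losing a constant factor here would ruin the iteration.

\begin{lem}\label{lem:gauss}
Let $1\le K\le\ell^{1/10}$ be an integer, and put $Q:=K^22^\ell$, $P:=K^24^\ell$ and $\beta:=\ell^{-30}$. There are a system $\ca G$ on $[P]$ of load at most $\beta$ and a list $\Phi$ of maps $[P]\to[Q]$, with $|\ca G|,|\Phi|\le e^{O(K^6\ell)}$, such that the following holds. For every $\ca T\subseteq\ca G$ of weight at most $1/4$, all but a $\beta$-proportion of the maps $\phi\in\Phi$ satisfy:
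\begin{itemize}
\item[$(*)$] for each $J\subseteq[Q]$ with $|J|\le K$, some member of $\ca G\setminus\ca T$ contains all but at most $K$ points of $\phi^{-1}(J)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eps:=1/(100K)$, $\sigma:=\sqrt{2\log Q}$ and $d:=\lceil8(K/\eps)^2\log Q\rceil=O(K^4\ell)$. Since $K\le\ell^{1/10}$, we have $\eps\sigma\ge2$, and $Q^{\eps^2}$ grows faster than any power of $\ell$. Two independent uniform elements of $\{\pm d^{-1/2}\}^d$ have inner product above $\eps/K$ with probability at most $Q^{-4}$. As $P\le Q^2$, we may therefore identify $[P]$ with a set of unit vectors in $\mathbb R^d$ whose pairwise inner products are at most $\eps/K$.

\emph{The system.} Write points of $\mathbb R^{dK}$ as $u=(u_1,\dots,u_K)$ with $u_k\in\mathbb R^d$. The ball of radius $2\sqrt{dK}$ about the origin has Gaussian measure at least $3/4$, by Markov's inequality. Using a maximal $(\eps\sigma/2)$-separated subset, partition this ball into Borel cells of diameter at most $\eps\sigma$. By comparing volumes, the number of cells is at most
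\[
\big(1+8\sqrt{dK}/(\eps\sigma)\big)^{dK}\le e^{O(K^6\ell)}.
\]
For each cell $E$, put into $\ca G$ the set
\[
S_E:=\{x\in[P]:\langle u_k,x\rangle\ge2\eps\sigma\text{ for some }u\in E\text{ and }k\in[K]\},
\]
with weight $\gamma(E)$. If $x\in S_E$, then every $u\in E$ has $\max_k\langle u_k,x\rangle\ge\eps\sigma$. Hence the load is at most $Ke^{-\eps^2\sigma^2/2}=KQ^{-\eps^2}\le\beta$.

\emph{A random map.} Let $g_1,\dots,g_Q$ be independent standard Gaussian vectors in $\mathbb R^d$, and let $\phi(x)$ be the index $j$ that maximises $\langle g_j,x\rangle$. Fix $\ca T$ of weight at most $1/4$, and let $U$ be the union of the cells $E$ with $S_E\notin\ca T$. Then $\gamma(U)\ge1/2$. Consider the following events.
\begin{itemize}
\item[(i)] $\langle g_{\phi(x)},x\rangle\ge(1-\eps)\sigma$ for all $x\in[P]$.
\item[(ii)] $\operatorname{dist}\big((g_{j_1},\dots,g_{j_K}),U\big)<(1+\eps)\sigma\sqrt K$ for all $j_1<\dots<j_K$.
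\end{itemize}
Since $(1-\eps)\sigma+1\le(1-\eps/2)\sigma$, each $\langle g_j,x\rangle$ exceeds $(1-\eps)\sigma$ with probability at least $Q^{-1+\eps/2}/3$. So (i) fails with probability at most $Q^2\exp(-Q^{\eps/2}/3)\le\beta/4$. By Theorem~\ref{thm:gauss}, (ii) fails with probability at most $Q^{K-(1+\eps)^2K}\le Q^{-1/50}\le\beta/4$.

We claim that (i) and (ii) imply $(*)$. We may assume that $J=\{j_1<\dots<j_K\}$. Put $g:=(g_{j_1},\dots,g_{j_K})$ and take $u\in U$, in a cell $E$ say, with $\|g-u\|<(1+\eps)\sigma\sqrt K$. Suppose that $K+1$ points of $\phi^{-1}(J)$ lie outside $S_E$. For each such $x$, with $\phi(x)=j_k$, let $\hat x\in\mathbb R^{dK}$ have $x$ in its $k$th block and zeros elsewhere. Then
\[
\langle g-u,\hat x\rangle=\langle g_{j_k},x\rangle-\langle u_k,x\rangle\ge(1-3\eps)\sigma.
\]
The sum of these $K+1$ vectors $\hat x$ has squared norm at most $(K+1)(1+\eps)$. By Cauchy--Schwarz,
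\[
(K+1)(1-3\eps)\le(1+\eps)\sqrt{K(K+1)(1+\eps)}.
\]
This gives $1+1/K\le(1+\eps)^3(1-3\eps)^{-2}\le1+10\eps$, which is false. So $(*)$ fails with probability at most $\beta/2$.

\emph{The list.} Let $\Phi$ consist of $\lceil2|\ca G|/\beta^2\rceil$ independent copies of $\phi$. For a fixed $\ca T$, the probability that more than a $\beta$-proportion of them violate $(*)$ is at most $e^{-|\ca G|}$, by Hoeffding's inequality. A union bound over the at most $2^{|\ca G|}$ choices of $\ca T$ finishes the proof.
\end{proof}

\subsection{Covering few fibres}

The next lemma covers a small number of large fibres cheaply. Its proof uses the standard random construction of lossless expanders (see \cite{HLW}).

\begin{lem}\label{lem:search}
Let $M\ge1$ and $1\le p\le2\ell/\log_2\ell$ be integers, and let $Y_0,Y_p$ be sets with $|Y_0|\ge\ell^{20}M$ and $|Y_p|=\ell^p|Y_0|$. There are a list $\Psi$ of $e^{O(\ell)}$ maps $Y_p\to Y_0$, each $\ell^p$-to-one, and a system $\ca S$ on $Y_p$ of load at most $1/\ell$ and degree $e^{O(\ell)}$, such that the following holds. For every $\ca T\subseteq\ca S$ of weight at most $M$, all but a $(2/\ell)$-proportion of the maps $\psi\in\Psi$ satisfy:
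\begin{itemize}
\item[$(**)$] for each $Z_0\subseteq Y_0$ with $|Z_0|\le M/\ell^4$, there are at most $M/\ell$ members of $\ca S\setminus\ca T$ that cover all but at most $M/\ell$ points of $\psi^{-1}(Z_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Delta:=2\ell^7$, and take sets $Y_i$ of size $\ell^i|Y_0|$ for $0<i<p$. We first find, for each $i\in[p]$, $\ell$-to-one maps $\phi_{i,1},\dots,\phi_{i,\Delta}:Y_i\to Y_{i-1}$ such that
\begin{equation}\label{eq:lossless}
\sum_{j\in[\Delta]}\big(|X|-|\phi_{i,j}(X)|\big)\le2|X|\qquad\text{for all }X\subseteq Y_i\text{ with }|X|\le\ell^3M.
\end{equation}
Choose the maps independently and uniformly. Put $N:=|Y_{i-1}|$ and fix $X$ of size $x\le\ell^3M\le N/(16\ell\Delta^2)$. Reveal the $\Delta x$ images of its points one at a time. Each repeats an earlier image under the same map with conditional probability at most $(\ell-1)x/(\ell N-x)\le x/N$. Hence \eqref{eq:lossless} fails with probability at most
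\[
\sum_{1\le x\le\ell^3M}\binom{\ell N}{x}\binom{\Delta x}{2x}\Big(\frac xN\Big)^{2x}\le\sum_{1\le x\le\ell^3M}\Big(\frac{e^3\ell\Delta^2x}{4N}\Big)^x\le\sum_{x\ge1}3^{-x}<1.
\]

Let $\Psi$ consist of the $\Delta^p=e^{O(\ell)}$ compositions $\phi_{1,j_1}\circ\dots\circ\phi_{p,j_p}$. For each $i\in[p]$ and each choice of $j_{i+1},\dots,j_p$, put into $\ca S$ all fibres of the map
\begin{equation}\label{eq:tail}
\phi_{i+1,j_{i+1}}\circ\dots\circ\phi_{p,j_p}:Y_p\to Y_i
\end{equation}
(the identity if $i=p$), each with weight $\ell^{-2}\Delta^{i-p}$. The load is $p/\ell^2\le1/\ell$ and the degree is at most $p\Delta^p$.

Given $\ca T$, choose $j_1,\dots,j_p$ uniformly at random. Let $X_i\subseteq Y_i$ be the set of points whose fibres under \eqref{eq:tail} belong to $\ca T$. The choice of weights gives $\E\sum_i|X_i|\le\ell^2M$. Put $e_i:=|X_i|-|\phi_{i,j_i}(X_i)|$ if $|X_i|\le\ell^3M$, and $e_i:=0$ otherwise. Since $X_i$ is independent of $j_i$, \eqref{eq:lossless} gives $\E\sum_ie_i\le2\ell^2M/\Delta=M/\ell^5$. By Markov's inequality, with probability at least $1-2/\ell$ we have both $\sum_i|X_i|\le\ell^3M$ and $\sum_ie_i\le M/\ell^4$.

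These two bounds imply $(**)$. Given $Z_0$, define $Z_i:=\phi_{i,j_i}^{-1}(Z_{i-1})\cap X_i$ for $i=1,\dots,p$. As $Z_i\subseteq X_i$, we have $|Z_i|\le|Z_{i-1}|+e_i$, so $|Z_i|\le2M/\ell^4$ for all $i$. For each $i$, select the fibres of \eqref{eq:tail} over the points of $\phi_{i,j_i}^{-1}(Z_{i-1})\setminus X_i$. These are at most $p\ell\cdot2M/\ell^4\le M/\ell$ members of $\ca S\setminus\ca T$ in total, and they cover $\psi^{-1}(Z_0)\setminus Z_p$.
\end{proof}

\subsection{Enlarging the ground set}

\begin{lem}\label{lem:double}
Let $K,\ell,M$ be powers of two with $1\le K\le\ell^{1/10}$ and $\ell\le M$. Suppose that a set of size $2^\ell M$ carries an $(M,a,z)$-robust system $\ca F$ of load $\Lambda\le1$ and degree at most $D$, where $D\ge1$. Then a set of size $4^\ell M$ carries an
\[
\big(M,\ a+(z+2M)/K,\ z+2M/K\big)\text{-robust}
\]
system of load at most $\Lambda+6/\ell$ and degree at most $De^{O(K^6\ell)}$.
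\end{lem}

\begin{proof}
Take $P,Q,\beta,\ca G,\Phi$ from Lemma~\ref{lem:gauss}. Put $N:=M/K^2$, and identify the ground set of $\ca F$ with $[N]\times[Q]$. Let $Y'$ have size $4^\ell M=NP$. Choose $p$ with $\ell^{20}\le4^\ell/\ell^p<\ell^{21}$, and apply Lemma~\ref{lem:search} with $Y_p=Y'$ and $|Y_0|=4^\ell M/\ell^p$ to obtain $\Psi$ and $\ca S$.

Split $Y_0$ into $N$ equal parts, each of size at most $\ell^{21}K^2\le\ell^{22}$. For each $\psi\in\Psi$, the preimages of these parts split $Y'$ into $N$ \emph{$\psi$-blocks} of size $P$. Fix an identification of $Y'$ with $[N]\times[P]$, depending on $\psi$, in which the $\psi$-blocks are the sets $\{i\}\times[P]$. The new system consists of:
\begin{itemize}
\item the system $\ca S$;
\item for each $\psi\in\Psi$ and $i\in[N]$, a copy $\ca G_{\psi,i}$ of $\ca G$ on the $i$th $\psi$-block, with weights divided by $\ell\beta|\Psi|$;
\item for each $(\psi,\phi)\in\Psi\times\Phi$, the pullback $\ca F_{\psi,\phi}$ of $\ca F$ along $(i,x)\mapsto(i,\phi(x))$, with weights divided by $(1-3/\ell)|\Psi||\Phi|$.
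\end{itemize}
Its load is at most $2/\ell+\Lambda/(1-3/\ell)\le\Lambda+6/\ell$. Its degree is at most $e^{O(\ell)}+|\Psi||\ca G|+|\Psi||\Phi|D$, as required.

Let $\ca T$ be a subfamily of weight at most $M$, and choose $(\psi,\phi)$ uniformly at random. Call the $i$th $\psi$-block \emph{bad} if $(*)$ fails for $\phi$ and $\ca T\cap\ca G_{\psi,i}$. The expected number of $i$ for which $\ca T\cap\ca G_{\psi,i}$ has weight above $1/4$ before rescaling is at most $4\ell\beta M$. By Lemma~\ref{lem:gauss}, the expected number of bad blocks is therefore at most $4\ell\beta M+\beta N\le5\ell\beta M$. So, for at least a $(1-3/\ell)$-proportion of the pairs $(\psi,\phi)$, there are at most $5\ell^2\beta M$ bad blocks and $\psi$ satisfies $(**)$ for $\ca T\cap\ca S$. By averaging, one of these pairs has the further property that $\ca T\cap\ca F_{\psi,\phi}$ has weight at most $M$ before rescaling. Fix this pair.

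We now cover $Y'$ in three stages, avoiding $\ca T$. First, as $\ca F$ is robust, at most $a$ members of $\ca F_{\psi,\phi}$ cover every $(i,x)$ with $\phi(x)\notin J_i$, for some sets $J_i\subseteq[Q]$ with $\sum_i|J_i|\le z$.

Second, for each block $i$ that is not bad, split $J_i$ into $\lceil|J_i|/K\rceil$ sets of size at most $K$ and apply $(*)$ to each. This uses at most $z/K+N$ members in total, and leaves at most $z+KN$ points of these blocks uncovered.

Third, the union of the bad blocks is $\psi^{-1}(Z_0)$ for a set $Z_0$ of size at most $5\ell^{24}\beta M\le M/\ell^4$. By $(**)$, at most $M/\ell$ members cover all but at most $M/\ell$ of its points. Since $N$, $KN$ and $M/\ell$ are all at most $M/K$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $i_0$ be a large absolute constant and write $\ell=2^I$. On a set of size $z_0:=2^{2^{i_0}}M$, the empty system is $(M,0,z_0)$-robust. For $i=i_0,\dots,I-1$ in turn, apply Lemma~\ref{lem:double} with $2^i$ in place of $\ell$ and with
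\[
K=K_i:=2^{\lfloor\min\{i,I-i\}/10\rfloor}.
\]
The load never exceeds $\sum_{i\ge i_0}6/2^i\le1$. Since $\sum_i1/K_i\le40$, the parameter $z$ never exceeds $z_0+80M$, and the final value of $a$ is at most $40(z_0+82M)$. Both are $O(M)$. Finally, the logarithm of the degree is at most a constant times
\[
\sum_iK_i^62^i\le\ell\sum_i2^{-2(I-i)/5}=O(\ell).\qedhere
\]
\end{proof}

\section{Tree covering}\label{sec:tree}

\subsection{Introducing colours}

Suppose that each element of a set has a colour. We call the elements \emph{tokens}, and call a set of tokens \emph{rainbow} if their colours are distinct. The next proof gives each object a choice of two colours, as in cuckoo hashing \cite{PR}.

\begin{lem}\label{lem:tokens}
There is $c>0$ such that, for every sufficiently large integer $R$, there are a finite set $X$ of tokens with colours in $[R]$ and a non-empty list $\ca B$ of rainbow subsets of $X$ with the following property. For every $T\subseteq X$ with $|T|\le cR^2$, some rainbow subset of $X\setminus T$ meets all but an $R^{-c}$-proportion of the members of $\ca B$.
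\end{lem}

\begin{proof}
Take $C$ from Proposition~\ref{prop:core}. Let $M$ be the largest power of two with $M\le R/(1000C)$, and let $\ell$ be the largest power of two with $e^{C\ell}\le\sqrt M$. Then $M=\Theta(R)$ and $2^{-\ell}\le M^{-1/(6C)}$. Let $\ca F$ be the system given by the proposition, on a set $Y$, with empty members discarded. Then $|\ca F|\le|Y|\sqrt M\le M^2$.

Make $m_F:=\lceil\max\{Mw(F),\sqrt M\}\rceil$ \emph{copies} of each $F\in\ca F$. Each point of $Y$ lies in at most $3M$ copies. Give each copy two tokens of its own, and colour them with a uniformly random pair of distinct colours, independently for different copies. Let $X$ be the set of all tokens. We need two properties of this colouring.

Call $y\in Y$ \emph{good} if there is a rainbow set $b_y$ containing one token from each copy that contains $y$. If $y$ is not good then, by Hall's theorem, some $s\ge2$ of these copies use at most $s-1$ colours. This has probability at most
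\[
\sum_{s=2}^{3M}\binom{3M}{s}\binom{R}{s-1}\Big(\frac sR\Big)^{2s}\le\frac2R\sum_{s\ge2}s\Big(\frac{3e^2M}{R}\Big)^s\le\frac1R.
\]
So, with probability at least $1/2$, at most $2|Y|/R$ points are not good.

Say that $W\subseteq[R]$ \emph{blocks} $F$ if at least half of the copies of $F$ have a token with colour in $W$. If $|W|\le R/500$, this has probability at most $2^{m_F}250^{-m_F/2}\le4^{-\sqrt M}$, independently for different $F$. Hence the probability that some such $W$ blocks more than $2R/\sqrt M$ members is at most
\[
2^R\big(M^24^{-\sqrt M}\big)^{2R/\sqrt M}\le2^{-R}.
\]
Fix a colouring in which no such $W$ exists and at most $2|Y|/R$ points are not good. Put $b_y:=\emptyset$ for those points, and let $\ca B:=(b_y)_{y\in Y}$.

Now let $T\subseteq X$ have size at most $M^2/4$. Let $\ca T$ consist of those $F$ for which at least half of the copies have a token in $T$, together with those $F$ of size greater than $2|Y|/M$. The first kind have total weight at most $2|T|/M\le M/2$, because $w(F)\le m_F/M$. The second kind have total weight at most $M/2$, because $\sum_Fw(F)|F|\le|Y|$. So there is $\ca F'\subseteq\ca F\setminus\ca T$ with $|\ca F'|\le CM$ that covers all but at most $CM$ points.

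Select a maximal collection of copies of distinct members of $\ca F'$ whose tokens together form a rainbow set $a\subseteq X\setminus T$. The set $W$ of colours in $a$ has size at most $2CM\le R/500$. By maximality, $W$ blocks every member of $\ca F'$ with no selected copy. Moreover, $a$ meets $b_y$ whenever $y$ is good and lies in a selected copy. The proportion of $y\in Y$ with $a\cap b_y=\emptyset$ is thus at most
\[
C2^{-\ell}+\frac{2R}{\sqrt M}\cdot\frac2M+\frac2R=O\big(M^{-1/(6C)}\big).
\]
As $M=\Theta(R)$, the lemma follows for a small enough $c$.
\end{proof}

\subsection{Lower bound}

We pass from tokens to graphs in the manner of \cite{BKS}.

\begin{lem}\label{lem:graph}
Let $c$ and $R$ be as in Lemma~\ref{lem:tokens}, and let $k\ge1$ be an integer. If $r>kR$ and $R^{-ck/2}<\delta<1$, then $tc_r(\delta)\ge ckR^2/2$.
\end{lem}

\begin{proof}
Take $k$ disjoint copies $(X_i,\ca B_i)$ of $(X,\ca B)$, using disjoint sets of colours from $[kR]$. Let $X^*:=\bigcup_iX_i$, and let $\ca B^*$ list all unions $b_1\cup\dots\cup b_k$ with $b_i\in\ca B_i$. Every $T\subseteq X^*$ with $|T|\le ckR^2/2$ has at most $cR^2$ tokens in at least $k/2$ of the sets $X_i$. Applying Lemma~\ref{lem:tokens} in each of these, we obtain a non-empty rainbow set $a_T\subseteq X^*\setminus T$ that meets all but an $R^{-ck/2}$-proportion of $\ca B^*$.

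For large $n$, define a graph on $n$ vertices as follows. There is an independent set $A$ with one vertex for each such $T$, labelled by $a_T$. The remaining vertices form a clique $B$ in colour $r$, and are labelled by the members of $\ca B^*$ as evenly as possible. Join $u\in A$ to $v\in B$ if their labels intersect, and give the edge the colour of a common token. Since $|A|$ does not depend on $n$, the minimum degree is at least $(1-\delta)n$.

All labels are rainbow. Hence, for every monochromatic tree that meets $A$, some token lies in the labels of all its vertices. A cover of $A$ by at most $ckR^2/2$ monochromatic trees would therefore give a set $T$ of at most $ckR^2/2$ tokens meeting the label of every vertex of $A$. This is impossible, as $T\cap a_T=\emptyset$.
\end{proof}

\subsection{Upper bound}

The following is a form of an argument of Buci\'c, Kor\'andi and Sudakov \cite{BKS}. We include the proof because we also need this form in Section~\ref{sec:abs}. Put
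\[
g(r,L):=r+\frac{r^2}{L}\log\Big(2+\frac rL\Big).
\]

\begin{lem}\label{lem:trans}
Let $L>0$ and let $\ca H$ be an $r$-uniform hypergraph. Suppose that, for every $m$ and every set of $m$ edges, some set of at most $r$ vertices meets all but at most $e^{-L}m$ of them. Then $\tau(\ca H)=O(g(r,L))$.
\end{lem}

\begin{proof}
Put $x:=\tau(\ca H)/r$ and $y:=r/L$. By Theorem~\ref{thm:bol}, a minimal subhypergraph with the same transversal number has $m\le(e(1+x))^r$ edges. Applying the hypothesis $\lfloor(\log m)/L\rfloor+1$ times covers all of them, so $x\le1+y(1+\log(1+x))$. By concavity, $1+\log(1+x)\le\log(2+2y)+(1+x)/(2+2y)$. Hence $x\le3+2y\log(2+2y)$.
\end{proof}

We record two estimates which follow directly from the definitions. With $L=\log(1/\delta)$ and $\delta<1/2$,
\begin{equation}\label{eq:compare}
f(r,\delta)=\Theta(r^2)\ \text{ if }\delta\ge r^{-14},\qquad r+f(r,\delta)=\Theta(g(r,L))\ \text{ if }\delta\le r^{-14}.
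\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For the upper bound, let $G$ have minimum degree at least $(1-\delta)n$. Form the hypergraph whose vertices are the monochromatic components of $G$, and in which each $v\in V(G)$ gives the edge consisting of its $r$ components. Its transversal number is $tc(G)$. For any $X\subseteq V(G)$, some vertex is adjacent to all but at most $\delta|X|$ vertices of $X$, and its $r$ components cover these neighbours. So $tc(G)=O(g(r,L))$ by Lemma~\ref{lem:trans}. Together with Theorem~\ref{thm:KLLP} and \eqref{eq:compare}, this gives the upper bound.

For the lower bound, first take a large clique and add independent vertices $v_1,\dots,v_r$, with $v_i$ joined to the whole clique in colour $i$. No monochromatic tree contains two of the $v_i$, so $tc_r(\delta)\ge r$. If $x:=r/L$ is bounded by a constant, then $f(r,\delta)=O(r)$ and we are done. So let $x$ be large and, with $c$ as in Lemma~\ref{lem:tokens}, put
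\[
k:=\Big\lceil\frac{6L}{c\log x}\Big\rceil,\qquad R:=\Big\lfloor\frac{r-1}{k}\Big\rfloor.
\]
As $L>\log2$, we have $k\le2L$, and so $R\ge r/(2k)\ge x/4\ge\sqrt x$. Thus $(ck/2)\log R>L$, and Lemma~\ref{lem:graph} gives
\[
tc_r(\delta)\ge\frac{cr^2}{8k}=\Omega\Big(\frac{r^2\log x}{L+\log x}\Big)=\Omega(f(r,\delta)),
\]
where the last step uses $\log x\le2\log r$.
\end{proof}

\section{Absorption}\label{sec:abs}

\begin{lem}\label{lem:abs}
Let $r$ be sufficiently large and $e^{-r}\le\delta\le1/r$. Let $G$ be an $r$-edge-coloured bipartite graph with parts $A$ and $B$, where $|A|\le r^{-8}|B|$ and every vertex of $A$ has at least $(1-\delta)|B|$ neighbours. Then $A$ can be covered by
\[
O\big(r\log r+g(r,\log(1/\delta))\big)
\]
vertex-disjoint monochromatic cycles. Each of them is a single vertex of $A$ or has equally many vertices in $A$ and in $B$.
\end{lem}

As in \cite{EGP,DP}, we look for cycles in auxiliary graphs on $A$. For $\theta>0$ and $c\in[r]$, let $H_c^\theta$ be the graph on $A$ in which two vertices are adjacent if they have at least $\theta|B|$ common neighbours in colour $c$. Our basic step is an instance of dependent random choice (see \cite{FS}).

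\begin{lem}\label{lem:drc}
Suppose that every vertex of $A$ has at least $(1-\delta)|B|$ neighbours. For every $\theta>0$ and $X\subseteq A$, there are vertex-disjoint cycles $C_c\subseteq H_c^\theta[X]$, one for each $c\in[r]$, that cover all but at most $(\delta+2r\sqrt\theta)|X|$ vertices of $X$.
\end{lem}

\begin{proof}
A graph with $e$ non-adjacent pairs has a cycle missing at most $2\sqrt e$ vertices. Indeed, as long as the graph has $m\ge2$ vertices and one of them has degree less than $m/2$, delete that vertex. Each deletion removes at least $(m-1)/2$ non-adjacent pairs, so $j$ deletions remove at least $j^2/4$. What remains has a spanning cycle, possibly degenerate, by Dirac's theorem.

Choose $b\in B$ uniformly at random. Let $X_c$ be its neighbourhood in $X$ in colour $c$, and let $e_c$ be the number of non-adjacent pairs in $H_c^\theta[X_c]$. Then $\E e_c\le\theta|X|^2$, and the expected number of vertices of $X$ outside $\bigcup_cX_c$ is at most $\delta|X|$. Take a cycle as above in each $H_c^\theta[X_c]$. By Jensen's inequality, the expected number of uncovered vertices is at most $(\delta+2r\sqrt\theta)|X|$.
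\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
We partition $A$ into cycles of auxiliary graphs, and lift these to $G$ at the end.

\emph{Step 1: shrinking $A$.} Put $\theta_0:=r^{-8}$ and $\theta_{j+1}:=\theta_j^{7/6}$. Let $J$ be the first index with $\theta_J\le\delta^5$. As $\delta\ge e^{-r}$, we have $J=O(\log r)$. For $j<J$,
\[
\delta+2r\sqrt{\theta_j}\le\theta_j^{1/5}+2\theta_j^{3/8}\le\theta_j^{1/6}.
\]
So Lemma~\ref{lem:drc} gives sets $A=A_0\supseteq\dots\supseteq A_J$ with $|A_j|\le\theta_j|B|$, such that $A_j\setminus A_{j+1}$ is partitioned into $r$ cycles from the graphs $H_c^{\theta_j}$.

\emph{Step 2: reserving connections.} For each $v\in A_J$ and each colour in which $v$ has fewer than $\delta^2|B|$ edges, delete those edges. Every $v\in A_J$ keeps at least $(1-2\delta)|B|$ neighbours. Let $H_c$ be the auxiliary graph on $A_J$ with $\theta=\delta^5$, defined using the remaining edges. Since $2\delta+2r\delta^{5/2}\le\sqrt\delta$, Lemma~\ref{lem:drc} shows that
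\begin{itemize}
\item[(P)] every $X\subseteq A_J$ can be covered, up to $\sqrt\delta|X|$ vertices, by disjoint cycles $C_c\subseteq H_c[X]$, $c\in[r]$.
\end{itemize}
Let $H'_c$ be $H_c$ without its isolated vertices, and put $\alpha:=\lceil2\delta^{-2}\rceil$. Then $H'_c$ has no independent set of size $\alpha$. Otherwise, the colour-$c$ neighbourhoods of its vertices would have a union of size at least $\big(\alpha\delta^2-\binom\alpha2\delta^5\big)|B|>|B|$.

A connected graph with independence number $s$ has a connected dominating set of size at most $2s$. To see this, start from one vertex and repeatedly add a vertex at distance two from the current set, along with an intermediate vertex. The starting vertex and the vertices added at distance two form an independent set.

Start with $Z=\emptyset$, and process the pairs $(h,c)\in[\alpha]\times[r]$ in any order. At $(h,c)$, choose such a dominating set in each component of the current graph $H'_c-Z$. Call their union $Z_{h,c}$ and add it to $Z$. The sets $Z_{h,c}$ are disjoint and each has size at most $2\alpha$, so at the end $|Z|\le2r\alpha^2<\delta^{-6}$. Components only split as $Z$ grows. Hence, for the final $Z$,
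\begin{itemize}
\item[(Q)] for every $h\in[\alpha]$, any two vertices in the same component of $H'_c-Z$ are joined in $H_c$ by a path whose interior is non-empty and lies in $Z_{h,c}$.
\end{itemize}

\emph{Step 3: covering $A_J$.} Form the $r$-uniform hypergraph in which each $v\in A_J\setminus Z$ gives the edge consisting of its components in $H_1-Z,\dots,H_r-Z$. (Components of different graphs are regarded as distinct.) Each cycle supplied by (P) for a set $X\subseteq A_J\setminus Z$ lies in one such component. So Lemma~\ref{lem:trans} applies with $L=\frac12\log(1/\delta)$, and $O(g(r,\log(1/\delta)))$ components cover $A_J\setminus Z$. Assign each vertex to one chosen component containing it, and let $X_D$ be the set assigned to $D$.

If $|X_D|\le1$, then $X_D$ is already a cycle. Otherwise $D$ is a component of some $H'_c-Z$, and we partition $H_c[X_D]$ into as few paths as possible. For a fixed $c$, taking one endpoint from each of these paths, over all $D$, gives an independent set in $H'_c$. So there are fewer than $\alpha$ paths of colour $c$, and we can give each its own index $h\in[\alpha]$. By (Q), we can join the end of each path in $X_D$ to the start of the next one, cyclically, through the corresponding set $Z_{h,c}$. This gives one cycle of $H_c$ containing $X_D$, and the cycles for different $D$ are disjoint.

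The uncovered vertices of $A_J$ now lie in $Z$. As $|Z|<\delta^{-6}$, twelve applications of (P) cover them with $12r$ further cycles.

\emph{Step 4: lifting.} An auxiliary cycle of colour $c$ with $s\ge2$ vertices becomes a cycle of length $2s$ in $G$ once we insert $s$ distinct common neighbours in colour $c$. Do this greedily, first for the cycles in $A_J$ and then for those in $A_j\setminus A_{j+1}$, for $j=J-1,\dots,0$. The cycles in $A_J$ need at most $|A_J|\le\delta^5|B|$ vertices of $B$, and all the cycles in $A_j$ together need at most $|A_j|\le\theta_j|B|$. So an unused common neighbour is always available.
\end{proof}

\section{Complete graphs}\label{sec:complete}

Li and Wang \cite{LW} colour the edges from an earlier vertex class to a later vertex $v$ according to a random injection attached to $v$. We use two layers of injections, one at each end of an edge, so that a vertex is hard to cover in either role.

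\begin{lem}\label{lem:complete}
Let $m$ be a sufficiently large power of two and $1/n\ll1/m$. Some colouring of $K_n$ with at most $17m^2$ colours has no partition into at most $\frac15m^2\log m$ monochromatic cycles.
\end{lem}

\begin{proof}
Choose $C_1,\dots,C_m\subseteq[8m]$ with $|C_i\setminus C_j|=2m$ for all $i\ne j$; for example, take distinct linear hyperplanes in a binary vector space with $8m$ elements. Split the vertices into classes $V_1,\dots,V_m$ as evenly as possible. Each $v\in V_j$ independently receives the following random data.
\begin{itemize}
\item For $i=1,\dots,j-1$ in turn, a pair $\pi_v(i)\in(C_i\setminus C_j)\times[m]$, chosen uniformly subject to its first coordinate differing from those of the earlier pairs. Given the earlier pairs, each value has probability at most $1/m^2$.
\item For each $x\in C_j$, an independent uniform injection $h_{v,x}:[m]\to[2m]$. Given its earlier values, each next value has probability at most $1/m$.
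\end{itemize}
By the law of large numbers, we may fix the data so that each possible outcome occurs in each $V_j$ with frequency $1+o(1)$ times its probability, as $n\to\infty$.

Consider $u\in V_i$ and $v\in V_j$ with $i<j$. Write $\pi_v(i)=(x,y)$ and $z=h_{u,x}(y)$. Give $uv$ the colour $(x,z)\in[8m]\times[2m]$ and the \emph{tag} $(i,x,y,z)$, and call $u$ its lower end. Two edges of colour $(x,z)$ that share a vertex $w\in V_j$ have the same tag. Indeed, if $x\in C_j$, then $w$ is the lower end of both, so $i=j$ and $y=h_{w,x}^{-1}(z)$. If $x\notin C_j$, then $w$ is the upper end of both, and $x$ determines $i$ and $y$ through $\pi_w$.

To colour the edges inside $V_i$, split it evenly into parts indexed by $\mathbb Z_{m^2}$. Give an edge between parts $a$ and $b$, possibly equal, the new colour $a+b$. Components in these $m^2$ colours have at most $3n/m^3$ vertices.

Suppose that there is a partition into $t\le\frac15m^2\log m$ monochromatic cycles. Those lying inside a class cover at most $3tn/m^3$ vertices. Every other cycle has a single tag. Call an index $i$ \emph{heavy} if at least $m^2/2$ of the cycles have tags beginning with $i$. Call a triple $(i,x,y)$ \emph{heavy} if at least $m/2$ of the cycles have tags beginning with it.

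Cycles whose tags begin with $i$ have half of their vertices in $V_i$. Cycles whose tags begin with $(i,x,y)$ have half of their vertices in $\{v:\pi_v(i)=(x,y)\}$, a set of size at most $(1+o(1))n/m^2$. So the cycles with a heavy index or a heavy triple cover at most
\[
\frac{2t}{m^2}\cdot\frac{3n}{m}+\frac{2t}{m}\cdot\frac{3n}{m^2}=\frac{12tn}{m^3}
\]
vertices. Call the other tagged cycles \emph{light}. Let $t_i<m^2/2$ and $t_{ixy}<m/2$ be the numbers of light cycles whose tags begin with $i$ and with $(i,x,y)$, respectively.

A vertex $v\in V_j$ can lie on a cycle with tag $(i,x,y,z)$ only if $i<j$ and $\pi_v(i)=(x,y)$, or $i=j$ and $h_{v,x}(y)=z$. The probability that random data avoid these conditions for all light cycles is at least
\[
\prod_{i<j}\Big(1-\frac{t_i}{m^2}\Big)\prod_{x,y}\Big(1-\frac{t_{jxy}}{m}\Big)\ge\exp\Big(-\frac{2t}{m^2}-\frac{2t_j}{m}\Big).
\]
Averaging over $j$ and using convexity, at least $(1-o(1))ne^{-4t/m^2}\ge(1-o(1))nm^{-4/5}$ vertices lie on no light cycle. But the other cycles cover at most $15tn/m^3\le3n(\log m)/m$ vertices. This is a contradiction for large $m$.
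\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to find a set into which leftover vertices can be absorbed. Dense pairs of polynomial relative size were used for this purpose by Haxell \cite{Hax} and by Peng, R\"odl and Ruci\'nski \cite{PRR}. We use the following version.

\begin{lem}\label{lem:pair}
Let $1/n\ll\rho$. Every $n$-vertex graph $G$ with at least $\rho n^2$ edges has disjoint vertex sets $X,Y$ of equal size $m\ge\rho^4n$ with the following property. Whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|=|Y'|\ge(1-\rho/8)m$, the bipartite graph $G[X',Y']$ has a Hamilton cycle.
\end{lem}

\begin{proof}
Among disjoint sets $X,Y$ of a common size $m\ge1$, choose a pair maximising $dm^{1/4}$, where $d:=e(X,Y)/m^2$. Some pair of size $\lfloor n/2\rfloor$ has density at least $2\rho$. Hence $d\ge2\rho$ and $m\ge(2\rho)^4\lfloor n/2\rfloor\ge\rho^4n$. By maximality and averaging, any pair of subsets of $X$ and $Y$, the smaller of which has size $sm$, has density at most $ds^{-1/4}$.

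Let $S\subseteq X$ and $T\subseteq Y$ satisfy $|S|+|T|=m$ and $|S|=sm\le|T|$. Then
\[
e(S,T)=e(X,Y)-e(X\setminus S,Y)-e(S,Y\setminus T)\ge dm^2\big(1-(1-s)^{3/4}-s^{7/4}\big)\ge\frac{\rho m|S|}{4},
\]
since the bracket is at least $(3/4-2^{-3/4})s\ge s/7$. The same holds with $X$ and $Y$ exchanged.

Now take $X',Y'$ of size $m'$ as in the statement, and put $\eta:=\rho/8$. We claim that
\begin{equation}\label{eq:cut}
e(S,T)\ge\eta m'\min\{|S|,|T|\}\qquad\text{whenever }S\subseteq X',\ T\subseteq Y',\ |S|+|T|=m'.
\end{equation}
Indeed, if $|S|\le|T|$, apply the previous bound to $S$ and $T\cup(Y\setminus Y')$, and subtract the at most $\rho m|S|/8$ edges from $S$ to $Y\setminus Y'$. The other case is symmetric.

By \eqref{eq:cut}, $G[X',Y']$ has minimum degree at least $\eta m'$ and satisfies Hall's condition. Let $x_1y_1,\dots,x_{m'}y_{m'}$ be a perfect matching. Define a digraph on $[m']$ with an arc $i\to j$ whenever $i\ne j$ and $x_iy_j$ is an edge. Its in-degrees and out-degrees are at least $\eta m'/2$.

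Let $\tau\ll\eta$ and $\nu:=\eta\tau/4$. Suppose that $\tau m'<|S|<(1-\tau)m'$ and that fewer than $|S|+\nu m'$ vertices have at least $\nu m'$ in-neighbours in $S$. Then some set $T$ of size $m'-|S|$ contains at most $\nu m'$ such vertices. The corresponding subsets of $X'$ and $Y'$ have at most $2\nu m'^2+m'<\eta\tau m'^2$ edges between them, contradicting \eqref{eq:cut}. So the digraph is a robust $(\nu,\tau)$-outexpander. Theorem~\ref{thm:KOT} gives a directed Hamilton cycle, and together with the matching this yields a Hamilton cycle of $G[X',Y']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:tree} gives $cp_r(\delta)=\Omega(f(r,\delta))$. Lemma~\ref{lem:complete}, with $m$ the largest power of two such that $17m^2\le r$, gives $cp_r(\delta)=\Omega(r\log r)$; for bounded $r$ this is trivial. The lower bound follows.

For the upper bound, Theorem~\ref{thm:KLLP} and \eqref{eq:compare} deal with bounded $r$ and with $\delta\ge r^{-14}$. Also, $cp_r(\delta)$ is non-decreasing in $\delta$, and $f(r,e^{-r})=O(r)$. So we may assume that $r$ is large and $e^{-r}\le\delta\le r^{-14}$. By \eqref{eq:compare}, it suffices to use $O(r\log r+g(r,L))$ cycles.

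Let $n$ be large and let $G$ be an $n$-vertex $r$-edge-coloured graph of minimum degree at least $(1-\delta)n$. Some colour has at least $n^2/(4r)$ edges. Apply Lemma~\ref{lem:pair} to this colour with $\rho=1/(4r)$, obtaining sets $X,Y$ of size $m\ge r^{-5}n$.

Every set $W$ of at least $r^{-13}n\ge2\delta n$ vertices spans at least $|W|^2/4$ edges. By Theorem~\ref{thm:EG}, it contains a monochromatic cycle of length at least $|W|/(2r)$. Removing such cycles greedily from $G-(X\cup Y)$, we reach a leftover of at most $r^{-13}n\le r^{-8}m$ vertices after $O(r\log r)$ steps. Discard one vertex as a degenerate cycle if necessary, and split the leftover into sets $A_1,A_2$ of equal size.

Every vertex has at most $\delta n\le\sqrt\delta\,m$ non-neighbours. So Lemma~\ref{lem:abs} applies to $G[A_1,X]$ and to $G[A_2,Y]$, with $\sqrt\delta$ in place of $\delta$. It covers $A_1\cup A_2$ with $O(r\log r+g(r,L))$ disjoint monochromatic cycles. For each of these that is a single vertex of $A_1$, remove one unused vertex of $X$ as a further cycle, and do the same for $A_2$ and $Y$. Now exactly $|A_1|\le\rho m/8$ vertices have been removed from each of $X$ and $Y$. By Lemma~\ref{lem:pair}, one monochromatic cycle covers the rest.
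\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:tree} has a consequence for a Helly-type problem. Let $h_r(k)$ be the largest transversal number of an $r$-uniform hypergraph in which any $k$ edges have a transversal of size at most $r$. For $r<k\le e^r$, Buci\'c, Kor\'andi and Sudakov \cite{BKS} proved that $h_r(k)=\Omega(r^2/\log k)$, and that $h_r(k)\le4rs\log s$ with $s=4r/\log k$ (their Corollary 5.5). The latter bound has the correct order.

\begin{corollary}
For $2\le r<k\le e^r$, we have $h_r(k)=\Theta\big(\frac{r^2}{\log k}\log\big(2+\frac r{\log k}\big)\big)$.
\end{corollary}

\begin{proof}
In a graph of minimum degree at least $(1-1/(2k))n$, any $k$ vertices have a common neighbour. So any $k$ edges of its hypergraph of monochromatic components have a transversal of size at most $r$. Hence $h_r(k)\ge tc_r(1/(2k))$. Now apply Theorem~\ref{thm:tree}, noting that $\log(2kr)\le3\log k$.
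\end{proof}

Our results determine orders of magnitude only, and the constants obtained from Section~\ref{sec:robust} are very poor. It would be interesting to know whether $cp_r(r^{-a})/r^2$ converges as $r\to\infty$ for each fixed $a>0$. By Theorem~\ref{thm:main}, any such limit has order $1/(1+a)$.

\end{document}
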